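\documentclass[11pt,journal,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb}
\newtheorem{prop}{Proposition}[section]
\newtheorem{cor}{Corollary}[section]
\newtheorem{lem}{Lemma}[section]
\newcommand{\ul}{\underline}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\Gf}{\Gamma_{\rm fsk}}
\newcommand{\Gd}{\Gamma_{\rm ds}}

\begin{document}
\title{Low SNR Capacity of Fading Channels without Separability}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Noncoherent Rayleigh fading channels with memory are studied under peak and average power constraints. The low SNR limit of capacity divided by the squared SNR is identified for every MIMO channel with square summable fading correlations and finitely many independent taps, under sum or individual antenna constraints. For individual constraints and for delay spread, the limit was previously identified for separable channels. The general answer is a maximum over stationary inputs. It is evaluated explicitly for all spatially independent flat channels with two transmit antennas, for all SISO channels with two taps, and for any number of antennas or taps when the Doppler spectra can be aligned. The optimal signals are frequency offset tones and chirps. With three antennas or taps these signals can be suboptimal, and the loss can grow as a power of the number of antennas or taps. Computing the limit is shown to be PSPACE-complete, so no efficiently evaluable single-letter formula covers all channels unless $\mathrm{NP}=\mathrm{PSPACE}$.
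\end{abstract}

\begin{center}\small\bfseries Index Terms\end{center}
Low SNR, channel capacity, correlated fading, MIMO, delay spread, computational complexity

\section{Introduction}

This paper concerns discrete-time Rayleigh fading channels whose realizations are known to neither the transmitter nor the receiver. The fading has memory, and the input obeys a peak constraint and an average constraint in a fixed ratio. Capacity is then of order $\rho^2$ as the signal to noise ratio (SNR) $\rho$ tends to zero. The object of study is the coefficient of $\rho^2$, called the normalized capacity limit.

The starting point is the work of Sethuraman, Wang, Hajek and Lapidoth \cite{SWHL07,SWHL09}. They found the limit for spatially independent multiple-input multiple-output (MIMO) channels with constraints on the sum over antennas. With constraints on individual antennas, they found it for transmit separable channels, in which all transmit antennas see the same Doppler spectra up to scale. For single-input single-output (SISO) channels with delay spread they made the analogous assumption on the taps. For other channels they gave bounds that do not match in general.

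Here the separability assumptions are removed. Proposition \ref{p:limit} identifies the limit for all of these channels, and also permits spatial correlation. Propositions \ref{p:align} and \ref{p:ds} make it explicit for large nonseparable classes. One would like such a formula for every channel. Propositions \ref{p:gap}, \ref{p:hard} and \ref{p:dshard} show that the natural candidate is false, even up to a constant factor, and that complexity theory obstructs any other.

The expansion of mutual information in a fixed dimension goes back to Hajek and Subramanian \cite{HS} and Prelov and Verd\'u \cite{PV}. Srinivasan and Varanasi \cite{SV} treat block fading with per-antenna peak constraints. Durisi et al.\ \cite{DSBS} and Schuster et al.\ \cite{SDBP} treat doubly selective channels through an approximate diagonalization. The latter paper allows Kronecker spatial correlation, with one scattering function common to all antenna pairs. The entropy bounds, the random tone and the on-off blocks used below for the general limit are standard tools of this literature.

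Two ideas are borrowed from complexity theory. Proposition \ref{p:gap} uses a norm on nonnegative functions that is multiplicative under products, as in the treatment of parallel repetition by Dinur and Steurer \cite{DS}. Proposition \ref{p:hard} follows Orlin's principle \cite{Orlin} that periodic versions of NP-complete problems are often PSPACE-complete. Agarwal \cite{Ag} gives a PSPACE-hardness result for a different capacity problem, that of Markov channels with feedback.

The results are stated in Sections \ref{s:gen}--\ref{s:ds} and proved in Section \ref{s:proofs}.

\section{Preliminaries}

There are $N_T$ transmit antennas, $N_R$ receive antennas and $K$ taps. The output is
\[
\ul Y(n)=\sqrt\rho\sum_{d=0}^{K-1}H_d(n)\ul Z(n-d)+\ul W(n).
\]
The $H_d$ are independent, stationary, zero mean, proper complex normal (PCN) processes of $N_R\times N_T$ matrices. Entries of the same tap may be correlated. As in \cite{SWHL07}, all correlation functions are assumed square summable. The noise is iid PCN with identity covariance. The fading, the noise and the input are independent.

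Fix $\beta\ge1$. An input is \emph{admissible} if, for all $n$, it meets the \emph{sum constraints}
\[
\|\ul Z(n)\|^2\le1,\qquad E\|\ul Z(n)\|^2\le1/\beta,
\]
or the \emph{individual constraints}
\[
|Z_k(n)|^2\le1,\qquad E|Z_k(n)|^2\le1/\beta\qquad\text{for all }k,
\]
according to the case considered. The capacity $C(\rho,\beta)$, in nats, is the limit of $\frac1N\sup I(\ul Z_1^N;\ul Y_1^N)$ over admissible inputs vanishing outside $[1,N]$. The bounds below hold for both the upper and the lower limit in $N$.

Write $\|\cdot\|$ for the Euclidean or Frobenius norm, and $j=\sqrt{-1}$. For a deterministic input $z$, the covariance of the noiseless output has $N_R\times N_R$ blocks
\[
\Sigma_z(n,n')=\sum_dE\big[H_d(n)\ul z(n-d)\ul z(n'-d)^\dagger H_d(n')^\dagger\big].
\]
Let $b(\nu)$ be the maximum of $\|\Sigma_z(\nu,0)\|^2$ under the peak constraint. Then $\sum_\nu b(\nu)<\infty$. For a stationary input $Z$, put
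\[
Q(Z)=\sum_{\nu\in\mathbb Z}E\|\Sigma_Z(\nu,0)\|^2,\qquad J(Z)=Q(Z)-\|E\Sigma_Z(0,0)\|^2,
\]
and define
\begin{equation}\label{e:Gamma}
\Gamma(\beta)=\tfrac12\max\{J(Z): Z\text{ stationary and admissible}\}.
\end{equation}
The maximum is attained, because the set of laws is weakly compact and $J$ is continuous. A periodic sequence is regarded as a stationary input by giving it a uniformly random shift.

A \emph{block} of length $N\ge2K$ is an admissible input that vanishes outside $[1,N-K+1]$. For a block, put
\[
J_N(Z)=\frac1N\sum_{n,n'=1}^NE\|\Sigma_Z(n,n')\|^2-\Big\|\frac1N\sum_{n=1}^NE\Sigma_Z(n,n)\Big\|^2 .
\]
Let $\Gamma_N(\beta)=\frac12\sup J_N$, and let
\[
\epsilon_N=\sum_\nu b(\nu)\min\{1,(|\nu|+2K)/N\},
\]
which tends to zero as $N\to\infty$.

\section{General MIMO Channels}\label{s:gen}

Both propositions of this section hold under either type of constraint.

\begin{prop}\label{p:upper}
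For every $\rho>0$, \ $C(\rho,\beta)\le\Gamma(\beta)\rho^2+\frac13b(0)^{3/2}\rho^3$.
\end{prop}

\begin{prop}\label{p:limit}
For every $\beta\ge1$,
\[
\lim_{\rho\to0}\frac{C(\rho,\beta)}{\rho^2}=\Gamma(\beta).
\]
Moreover, $0\le\Gamma(\beta)-\Gamma_N(\beta)\le\epsilon_N$ for all $N\ge2K$.
\end{prop}

The input used for the lower bound consists of independent long segments of a maximizer in \eqref{e:Gamma}. Each segment is multiplied by a tone of uniformly random frequency and followed by $K-1$ zeros.

A first consequence extends the sum constraint formula of \cite[Proposition 3.2]{SWHL07} to arbitrary correlation across the receive antennas.

\begin{cor}\label{c:sum}
Let $K=1$, and let the columns $\ul H_k$ of the fading matrix be independent, with $\mathsf R_k(\nu)=E[\ul H_k(\nu)\ul H_k(0)^\dagger]$. Under the sum constraints,
\[
\Gamma(\beta)=\frac12\max_{a_k\ge0,\ \sum a_k\le1/\beta}\Big\{\sum_ka_k\sum_\nu\|\mathsf R_k(\nu)\|^2-\Big\|\sum_ka_k\mathsf R_k(0)\Big\|^2\Big\}.
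\]
\end{cor}

\section{MIMO Channels with Individual Constraints}\label{s:ind}

In this section $K=1$, the constraints are individual, and the fading processes of distinct antenna pairs are independent. The process from transmit antenna $k$ to receive antenna $l$ has autocorrelation $R_{k,l}(\nu)=\int S_{k,l}(\omega)e^{j\nu\omega}\frac{d\omega}{2\pi}$. Thus
\begin{equation}\label{e:Q}
Q(Z)=\sum_l\sum_\nu E\Big|\sum_kR_{k,l}(\nu)Z_k(\nu)Z_k^*(0)\Big|^2.
\end{equation}
The overlap of the spectra of antennas $k$ and $k'$ at frequency offset $\theta$ is
\[
\Lambda_{k,k'}(\theta)=\sum_{l}\sum_\nu R_{k,l}(\nu)R_{k',l}^*(\nu)e^{j\nu\theta}
=\sum_l\int_{-\pi}^{\pi}S_{k,l}(\omega-\theta)S_{k',l}(\omega)\frac{d\omega}{2\pi}.
\]
This function is continuous and nonnegative. Denote its maximum and its mean by
\[
\mu_{k,k'}=\max_\theta\Lambda_{k,k'}(\theta),\qquad G_{k,k'}=\sum_lR_{k,l}(0)R_{k',l}(0).
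\]
Call the channel \emph{alignable} if there are frequencies $\omega_k$ with $\Lambda_{k,k'}(\omega_k-\omega_{k'})=\mu_{k,k'}$ for all $k,k'$.

\begin{prop}\label{p:align}
For every channel,
\begin{equation}\label{e:align}
\Gamma(\beta)\le\frac12\max_{\ul a\in[0,1/\beta]^{N_T}}\sum_{k,k'}\big\{\mu_{k,k'}\min(a_k,a_{k'})-G_{k,k'}a_ka_{k'}\big\}.
\end{equation}
Equality holds if the channel is alignable.
\end{prop}

The optimal input for an alignable channel is
\begin{equation}\label{e:nested}
Z_k(n)=\mathbf 1_{\{U\le a_k\}}e^{j(n\omega_k+\varphi_k)},
\end{equation}
where $U$ is uniform on $[0,1]$ and the phases $\varphi_k$ are uniform, all independent. The antennas are switched on in nested sets, and each has its own frequency offset.

\begin{cor}\label{c:align}
Equality holds in \eqref{e:align} in each of the following cases.
\begin{enumerate}
\item $N_T\le2$.
\item There are frequencies $u_k,v_l$ such that each $S_{k,l}(\omega)$ is a nonincreasing function of the distance on the circle from $\omega$ to $u_k+v_l$.
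\item $\sum_lR_{k,l}(\nu)R^*_{k',l}(\nu)\ge0$ for all $k,k',\nu$.
\end{enumerate}
\end{cor}

Case 3 contains all transmit separable channels, and all channels with nonnegative autocorrelations. When $N_R=1$, case 2 allows symmetric unimodal spectra of arbitrary shapes, widths and centers.

To test how far tones can be pushed, call a stationary input an \emph{FSK input} if
\[
Z_k(n)=A_ke^{j(n\omega_k+\theta(n))},
\]
where the $A_k$ and $\omega_k$ are random but constant in time, and $\theta$ is any phase process common to the antennas. This class contains \eqref{e:nested} and, with $\omega_k=0$, the signal shapes of \cite{SWHL07}. Let $\Gf(\beta)$ be half the supremum of $J$ over admissible FSK inputs. It is a single-letter quantity, and it equals $\Gamma(\beta)$ for alignable channels.

\begin{prop}\label{p:gap}
Every channel satisfies $\Gamma(\beta)\le N_T\Gf(\beta)$. There is a constant $\delta>0$ such that, for each $t\ge1$, some channel with $N_T=3^t$ and $N_R=1$ satisfies
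\[
\Gamma(\beta)\ge N_T^{\delta}\,\Gf(\beta)>0\qquad\text{for all }\beta\ge1.
\]
\end{prop}

In particular, the number two in Corollary \ref{c:align} is best possible. For the next result, $\beta$ is rational and the autocorrelations have finite support and rational real and imaginary parts. \emph{Computing the limit} means finding $\Gamma(\beta)$ to within $2^{-\tau}$, with $\tau$ given in unary.

\begin{prop}\label{p:hard}
(a) If the autocorrelations are listed at all lags up to the largest one, the limit can be computed in polynomial space. Computing it is PSPACE-hard, even when $\beta=1$ and $R_{k,l}(\nu)=0$ for $|\nu|>3$.

(b) If only the nonzero values are listed, with the lags in binary, computing the limit is PSPACE-hard even when $\beta=1$ and $N_R=1$.
\end{prop}

\section{Discussion of Results for MIMO Channels}

Each term in \eqref{e:align} is at most $\mu_{k,k'}x-G_{k,k'}x^2$, where $x=\min(a_k,a_{k'})$. For a transmit separable channel, one value of $x$ maximizes all these expressions, and the formula of \cite[Corollary 4.1]{SWHL07} results. The same happens, with $x=1/\beta$, whenever $\beta\mu_{k,k'}\ge2G_{k,k'}$ for all $k,k'$. This condition is automatic for $\beta\ge2$. An alignable channel satisfying it has
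\[
\Gamma(\beta)=\frac1{2\beta}\sum_{k,k'}\mu_{k,k'}-\frac1{2\beta^2}\sum_{k,k'}G_{k,k'}.
\]
For example, take $N_R=1$ and Gauss--Markov fading, $R_k(\nu)=\alpha_k\gamma_k^\nu$ for $\nu\ge0$, with complex $\gamma_k$ and $1/3\le|\gamma_k|^2<1$. Then
\[
\Gamma(1)=\sum_{k,k'}\alpha_k\alpha_{k'}\frac{|\gamma_k\gamma_{k'}|}{1-|\gamma_k\gamma_{k'}|}.
\]

The offsets can matter a great deal. Let $N_T=2$ and $N_R=1$, with unit power spectra that are flat on disjoint arcs, each covering a fraction $w\le1/2$ of the circle. Then $\Gamma(1)=2/w-2$, whereas the lower bound of \cite[Corollary 4.3]{SWHL07} is $1/w-2$.

The formulas of \cite{SWHL07}, like \eqref{e:align}, maximize an efficiently computable function of polynomially many bounded real parameters, with a Lipschitz constant at most exponential in the size of the data. A formula of this kind for all channels would put a PSPACE-hard problem in NP, by Proposition \ref{p:hard}. The proof also gives an unconditional statement: there are channels with fading memory three on which no maximizer of \eqref{e:Gamma} has a period shorter than $2^{cN_T}$, for an absolute constant $c>0$.

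The hardness result concerns growing $N_T$ and high precision. It does not exclude an explicit formula for, say, $N_T=3$, and none is offered here. The best exponent $\delta$ in Proposition \ref{p:gap} is also not determined.

\section{SISO Channels with Delay Spread}\label{s:ds}

Let $N_T=N_R=1$, and suppose there are $m$ nonzero taps, with delays $d_0<\dots<d_{m-1}$ and autocorrelations $R_0,\dots,R_{m-1}$. By Proposition \ref{p:limit}, the normalized capacity limit exists and equals \eqref{e:Gamma}, which is denoted here by $\Gd(\beta)$.

As in \cite{SWHL07}, associate with this channel the MISO channel whose $m$ antennas have these autocorrelations and individual constraints. An input $Z$ has the same value of $J$ as the MISO input $Z_k(n)=Z(n-d_k)$. So $\Gd$ is at most the MISO limit.

\begin{prop}\label{p:ds}
With $\mu_{k,k'}$ taken from the associated MISO channel,
\[
\Gd(\beta)\le\frac12\max_{0\le a\le1/\beta}\Big\{a\sum_{k,k'}\mu_{k,k'}-a^2\Big(\sum_kR_k(0)\Big)^2\Big\}.
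\]
Equality holds if that channel is alignable with $\omega_k=cd_k$ for some real $c$. In particular, it holds in each of the following cases.
\begin{enumerate}
\item $m\le2$.
\item For some $u$ and $c$, the spectrum of each tap $k$ is symmetric and unimodal about $u-cd_k$.
\item $R_k(\nu)R_{k'}^*(\nu)\ge0$ for all $k,k',\nu$, as for delay separable channels.
\end{enumerate}
\end{prop}

The optimal input is a \emph{chirp}
\begin{equation}\label{e:chirp}
Z(n)=Ae^{j(\varphi+n\vartheta-cn^2/2)},
\end{equation}
with $\varphi,\vartheta$ independent uniform phases and $A$ an independent on-off amplitude. A chirp turns a delay $d$ into a frequency offset $cd$.

\begin{prop}\label{p:dshard}
(a) For each $t\ge1$ there is a channel with $m=3^t$ nonzero taps on which, for all $\beta$, every admissible chirp, even with random $A$ and $c$, has $\frac12J\le m^{-\delta}\Gd(\beta)$. Here $\delta$ is as in Proposition \ref{p:gap}.

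(b) Computing $\Gd(1)$ is PSPACE-hard when the nonzero taps and correlation values are listed, with delays and lags in binary.
\end{prop}

\section{Proofs}\label{s:proofs}

\subsection{Proof of Proposition \ref{p:upper}}

Given a block $Z$, concatenate independent copies of it and shift the result uniformly. This gives an admissible stationary input $\tilde Z$. Because of the trailing zeros, the matrices $\Sigma(n,n')$ within each copy are unchanged. Pairs of times in different copies add nonnegative terms to $Q$. Hence
\begin{equation}\label{e:concat}
J_N(Z)\le J(\tilde Z)\le2\Gamma(\beta).
\end{equation}

Let $\Sigma$ be the matrix with blocks $\Sigma_Z(n,n')$, $1\le n,n'\le N$, and let $\bar\Sigma=\frac1N\sum_nE\Sigma_Z(n,n)$. Given $Z$, the output is PCN with covariance $I+\rho\Sigma$. Subadditivity of entropy, the Gaussian maximum entropy bound and concavity of $\log\det$ give
\[
\tfrac1NI(\ul Z_1^N;\ul Y_1^N)\le\log\det(I+\rho\bar\Sigma)-\tfrac1NE\log\det(I+\rho\Sigma).
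\]
Apply $x-x^2/2\le\log(1+x)\le x-x^2/2+x^3/3$, valid for $x\ge0$, to the eigenvalues. The linear terms cancel, leaving at most
\[
\frac{\rho^2}2J_N(Z)+\frac{\rho^3}3\tr\bar\Sigma^3\le\Gamma(\beta)\rho^2+\frac{\rho^3}3b(0)^{3/2}.
\]
Any admissible input becomes a block when $K-1$ zeros are appended, and the extra outputs do not decrease the mutual information. Let $N\to\infty$.\hfill$\square$

\subsection{Proofs of Proposition \ref{p:limit} and Corollary \ref{c:sum}}

The following known expansion \cite{HS,PV} is proved for completeness.

\begin{lem}\label{l:exp}
Let $\Sigma=\Sigma(Z)$ be a bounded random nonnegative definite matrix of fixed size. If, given $Z$, the vector $Y$ is zero mean PCN with covariance $I+\rho\Sigma$, then
\[
I(Z;Y)=\frac{\rho^2}2\big(E\|\Sigma\|^2-\|E\Sigma\|^2\big)+O(\rho^3).
\]
\end{lem}

\emph{Proof:} Let $\mathcal G$ be the zero mean PCN law with covariance $B=I+\rho E\Sigma$. Then
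\[
I(Z;Y)=\log\det B-E\log\det(I+\rho\Sigma)-D(P_Y\|\mathcal G).
\]
The first two terms have the stated expansion. Put $X=\rho B^{-1/2}(\Sigma-E\Sigma)B^{-1/2}$, and let $X'$ be an independent copy. For small $\rho$, a Gaussian integral gives
\[
D(P_Y\|\mathcal G)\le\chi^2(P_Y\|\mathcal G)=E\det(I-XX')^{-1}-1=E\,\tr(XX')+O(\rho^4).
\]
Since $EX=0$, the right side is $O(\rho^4)$.\hfill$\square$

Let $Z$ attain \eqref{e:Gamma}, and let $\vartheta$ be an independent uniform phase. Define a block by $\ul Z'(n)=e^{jn\vartheta}\ul Z(n)$ for $1\le n\le N-K+1$. For $n,n'\in[K,N-K+1]$,
\[
\Sigma_{Z'}(n,n')=e^{j(n-n')\vartheta}\Sigma_Z(n,n').
\]
This interval contains at least $N-2K-|\nu|$ pairs with difference $\nu$, and it omits fewer than $2K$ of the $N$ times. Therefore
\[
\frac1N\sum_{n,n'}E\|\Sigma_{Z'}(n,n')\|^2\ge Q(Z)-\epsilon_N,\qquad
\frac1N\sum_n\|E\Sigma_{Z'}(n,n)\|^2\le\|E\Sigma_Z(0,0)\|^2+\epsilon_N.
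\]
By convexity, $J_N(Z')\ge2\Gamma-2\epsilon_N$. With \eqref{e:concat}, this proves the assertion about $\Gamma_N$.

Averaging over $\vartheta$ gives $E\Sigma_{Z'}(n,n')=0$ for all $n\ne n'$. By Lemma \ref{l:exp}, one block therefore carries information at least $N(\Gamma-\epsilon_N)\rho^2-O(\rho^3)$, for fixed $N$. Send independent copies of the block. For independent inputs, the total mutual information is at least the sum of the mutual informations between each input block and its own output block. The trailing zeros prevent interference, so these all equal the one-block value. Hence $\liminf_{\rho\to0}C/\rho^2\ge\Gamma-\epsilon_N$. Let $N\to\infty$ and use Proposition \ref{p:upper}.\hfill$\square$

For Corollary \ref{c:sum}, put $a_k=E|Z_k(0)|^2$, so that $E\Sigma_Z(0,0)=\sum_ka_k\mathsf R_k(0)$. The Cauchy--Schwarz inequality and the peak constraint give
\[
\|\Sigma_Z(\nu,0)\|^2=\Big\|\sum_k\mathsf R_k(\nu)Z_k(\nu)Z_k^*(0)\Big\|^2\le\sum_k\|\mathsf R_k(\nu)\|^2|Z_k(0)|^2.
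\]
Equality holds for the input that, with probability $a_k$, sends the constant $1$ on antenna $k$ alone, and otherwise is silent.\hfill$\square$

\subsection{Proofs of Propositions \ref{p:align} and \ref{p:ds} and Corollary \ref{c:align}}

Let $a_k=E|Z_k(0)|^2$. The process $V(n)=Z_k(n)Z_{k'}^*(n)$ is stationary, so $E[V(\nu)V^*(0)]=\int e^{j\nu\theta}d\sigma_{k,k'}(\theta)$ for a nonnegative measure $\sigma_{k,k'}$. Its mass is $E|Z_k(0)Z_{k'}(0)|^2\le\min(a_k,a_{k'})$. Expanding the square in \eqref{e:Q}, with absolute convergence by square summability, gives
\begin{equation}\label{e:spec}
J(Z)=\sum_{k,k'}\Big\{\int\Lambda_{k,k'}\,d\sigma_{k,k'}-G_{k,k'}a_ka_{k'}\Big\}.
\end{equation}
This implies \eqref{e:align}. For the input \eqref{e:nested}, $\sigma_{k,k'}$ is an atom of mass $\min(a_k,a_{k'})$ at $\omega_k-\omega_{k'}$. So equality holds for alignable channels.

For the corollary, note that $\Lambda_{k,k}$ is maximal at $0$ and that $\Lambda_{k',k}(\theta)=\Lambda_{k,k'}(-\theta)$. This settles case 1. In case 2, write each spectrum as an integral of indicators of its level sets, which are concentric arcs. Two arcs overlap most when their centers coincide, so $\omega_k=-u_k$ works. In case 3, the Fourier coefficients of $\Lambda_{k,k'}$ are nonnegative, so $\omega_k=0$ works.

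For delay spread, apply \eqref{e:spec} to $Z_k(n)=Z(n-d_k)$, for which all $a_k$ equal $a=E|Z(0)|^2$. This gives the upper bound. The chirp \eqref{e:chirp} is stationary, because a time shift acts on $(\varphi,\vartheta)$ by a measure preserving map of the torus. If $A\in\{0,1\}$ has mean $a$, then $\sigma_{k,k'}$ is an atom of mass $a$ at $c(d_k-d_{k'})$, which gives equality. In case 1, choose $c$ so that $c(d_0-d_1)$ maximizes $\Lambda_{0,1}$. Cases 2 and 3 follow as above.\hfill$\square$

\subsection{Proof of Proposition \ref{p:gap}}

\emph{The upper bound.} The quantity $J(Z)$ is the right side of \eqref{e:Q} with the summands for $\nu=0$ centered. Apply the Cauchy--Schwarz inequality to the sum over $k$, and then \eqref{e:spec} to each antenna alone. This gives
\[
J(Z)\le N_T\sum_k(\mu_{k,k}a_k-G_{k,k}a_k^2).
\]
The last sum is the value of $J$ for the FSK input in which the antennas are independent, antenna $k$ is on with probability $a_k$, and its frequency and phase are uniform.

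\emph{Three antennas.} Let $\zeta=e^{2\pi j/3}$ and $0<\varepsilon\le1/4$. For $k=0,1,2$, define an autocorrelation supported on $|\nu|\le2$ by
\[
r_k(0)=1,\qquad r_k(1)=\varepsilon\zeta^k,\qquad r_k(2)=1/4.
\]
Its spectrum $s_k$ is nonnegative. Let $\kappa$ be the maximum of
\begin{equation}\label{e:kappa}
\int\Big(\sum_kp_ks_k(x-\omega_k)\Big)^2\frac{dx}{2\pi}
=\Big(\sum_kp_k\Big)^2+\frac18\Big|\sum_kp_ke^{2j\omega_k}\Big|^2+2\varepsilon^2\Big|\sum_kp_k\zeta^ke^{j\omega_k}\Big|^2
\end{equation}
over all $\omega_k$ and all $p_k\ge0$ with $\sum p_k^2=3$.

The first two terms total at most $81/8$. Equality requires that all $p_k=1$ and that the $e^{j\omega_k}$ agree up to sign. The last squared modulus is then $|\sum\pm\zeta^k|^2\le4$. It is therefore at most $17/4$ on an open neighborhood of the equality set. Outside that neighborhood, the first two terms are bounded away from $81/8$, by compactness. So $\varepsilon$ can be fixed small enough that $\kappa\le\frac{81}8+\frac{17}2\varepsilon^2$.

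Now let $z_k(n)=1$ for even $n$ and $z_k(n)=\zeta^{-k}$ for odd $n$. Then $|\Sigma_z(n+1,n)|$ alternates between $3\varepsilon$ and $0$, and $\Sigma_z(n+2,n)=3/4$. Hence $Q(z)=\frac{81}8+9\varepsilon^2>\kappa$. Fix $M\ge5$ so large that
\[
q:=\frac1M\sum_{0\le n,n'<M}|\Sigma_z(n,n')|^2>\kappa,
\]
and fix $\delta>0$ with $3^\delta\kappa<q$.

\emph{The product channel.} Index the antennas by $\mathbf k\in\{0,1,2\}^t$, and take the Riesz products
\[
S_{\mathbf k}(\omega)=\prod_{i=0}^{t-1}s_{k_i}(M^i\omega).
\]
The integers $\sum\nu_iM^i$ with $|\nu_i|\le2$ are distinct. So $R_{\mathbf k}(\sum\nu_iM^i)=\prod r_{k_i}(\nu_i)$, and $R_{\mathbf k}$ vanishes at other lags.

Let $\hat z_{\mathbf k}(n)=\prod_iz_{k_i}(n_i)$, where the $n_i$ are the base $M$ digits of $n\bmod M^t$. If $n,n'\in[0,M^t)$ and $|n_i-n_i'|\le2$ for all $i$, then $\Sigma_{\hat z}(n,n')=\prod_i\Sigma_z(n_i,n_i')$. These pairs alone give $Q(\hat z)\ge q^t$. Switching $\hat z$ on with probability $a$ yields
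\begin{equation}\label{e:low}
2\Gamma(\beta)\ge\max_{0\le a\le1/\beta}\{aq^t-9^ta^2\}>0.
\end{equation}

\emph{FSK inputs on the product channel.} For finite nonnegative measures $h_0,h_1,h_2$ on the circle, with masses $|h_k|$,
\begin{equation}\label{e:norm}
\int\Big(\sum_ks_k*h_k\Big)^2\frac{dx}{2\pi}\le\frac\kappa3\sum_k|h_k|^2.
\end{equation}
For atoms this is the definition of $\kappa$. The general case follows from Jensen's inequality, by drawing $\omega_k$ from $h_k/|h_k|$.

It follows that, for all $p_{\mathbf k}\ge0$ and all $\omega_{\mathbf k,i}$,
\begin{equation}\label{e:tensor}
\int\Big(\sum_{\mathbf k}p_{\mathbf k}\prod_is_{k_i}(x_i-\omega_{\mathbf k,i})\Big)^2\prod_i\frac{dx_i}{2\pi}\le\Big(\frac\kappa3\Big)^t\sum_{\mathbf k}p_{\mathbf k}^2.
\end{equation}
Indeed, fix $x_1,\dots,x_{t-1}$ and apply \eqref{e:norm} in $x_0$, with $h_k$ having an atom of mass $p_{\mathbf k}\prod_{i\ge1}s_{k_i}(x_i-\omega_{\mathbf k,i})$ at $\omega_{\mathbf k,0}$ for each $\mathbf k$ with $k_0=k$. Each $|h_k|$ is a sum of the original form in $t-1$ variables, so induction on $t$ gives \eqref{e:tensor}.

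For an FSK input, Parseval's identity shows that $Q$ is the expectation of the left side of \eqref{e:tensor}, with $p_{\mathbf k}=|A_{\mathbf k}|^2\le1$ and $\omega_{\mathbf k,i}=M^i\omega_{\mathbf k}$. Put $a=3^{-t}\sum_{\mathbf k}Ep_{\mathbf k}\le1/\beta$. Then
\begin{equation}\label{e:fsk}
J\le a\kappa^t-9^ta^2\le3^{-t\delta}\big\{a(3^\delta\kappa)^t-9^ta^2\big\}.
\end{equation}
Since $3^\delta\kappa<q$, comparison with \eqref{e:low} gives $\Gamma\ge N_T^\delta\Gf$. Positivity of $\Gf$ follows from the upper bound.\hfill$\square$

\subsection{Proof of Proposition \ref{p:hard}}

\emph{Polynomial space.} Consider deterministic peak limited words whose time averaged power on each antenna is at most $1/\beta$. The periodic extension of such a word is admissible, so the word has $J_{N'}\le2\Gamma$, where $N'$ is its length.

Conversely, choose $N$ with polynomially many digits and a block with $J_N\ge2\Gamma-2^{-\tau-1}$. The value $J_N$ depends only on the means of the $N_T$ antenna energies and of $\sum\|\Sigma(n,n')\|^2$. By Carath\'eodory's theorem, a mixture of $N_T+2$ words, with weights $p_i$, has the same means. Concatenate $\lfloor Mp_i\rfloor$ copies of word $i$, pad with zeros to length $MN$, and round all real and imaginary parts toward zero on a dyadic grid. No antenna gains power. If $M$ and the grid denominator are large, polynomially many digits being enough, the result has $J_{MN}\ge2\Gamma-2^{-\tau}$.

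A nondeterministic machine can guess such a word symbol by symbol. It stores only a counter, the running sums, and the symbols within the fading memory. Nondeterministic polynomial space equals PSPACE \cite{Sav}, so bisection computes the limit in polynomial space.

\emph{A hard problem.} Let a Boolean circuit describe the edges of a directed graph on $\{0,1\}^\ell$, and let $T$ be given in binary. It is PSPACE-hard to distinguish graphs with a closed walk of length $T$ from acyclic graphs. To see this, take a deterministic polynomial space machine that idles after halting, and let $T$ exceed its running time. The vertices are pairs consisting of a configuration and a counter in $[0,T)$. Each edge performs one step and increments the counter, except that accepting configurations with counter $T-1$ lead to the initial configuration with counter $0$.

\emph{Encoding by equations.} Write $u_k^\nu(n)=Z_k(n+\nu)Z_k^*(n)$. Antenna $0$ serves as a reference. An \emph{equation at lag $\nu$} has one of the following forms, with $u_k=u^\nu_k(n)$, and is imposed for all $n$:
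\begin{align}
u_k+u_{k'}&=(1+j)u_0,\label{e:E1}\\
u_{k_1}+u_{k_2}+2u_{k_3}-u_{k_4}&=(1+2j)u_0,\label{e:E2}\\
u_k&=ju_0.\label{e:E3}
\end{align}
Suppose for now that all symbols have modulus one. Say that antenna $k$ \emph{carries the bit} $x\in\{0,1\}$ if $u_k/u_0=j^x=1+(j-1)x$.

Equation \eqref{e:E1} says exactly that $k$ and $k'$ carry opposite bits. For antennas carrying bits $x_1,\dots,x_4$, equation \eqref{e:E2} reads $x_1+x_2+2x_3-x_4=2$. This is solvable for $x_4$ exactly when $x_3$ is the NAND of $x_1$ and $x_2$. Equation \eqref{e:E3} sets a bit to $1$.

Thus any condition computed by a circuit can be imposed on the bits at a given lag, using a number of auxiliary antennas and equations linear in the size of the circuit. Every bit at lags $1$ and $2$ is given an equation \eqref{e:E1}. Each auxiliary antenna is used at one lag only, and at that lag $u_k^\nu$ can be any prescribed sequence of modulus one.

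For each $i\in\mathbb Z/3\mathbb Z$, take one \emph{clock} antenna and a \emph{register} of $\ell$ antennas. Impose three conditions.
\begin{itemize}
\item Lag 1: the clocks and registers carry bits. Exactly one clock, say $i(n)$, carries $1$, and the registers other than $i(n)$ carry zeros. Let $v(n)$ be the content of register $i(n)$.
\item Lag 2: the clocks and registers carry bits. For some $i$, exactly the clocks $i$ and $i+1$ carry $1$, and there is an edge from the content of register $i$ to that of register $i+1$.
\item Lag 3: each clock satisfies \eqref{e:E3}.
\end{itemize}
We have
\begin{equation}\label{e:prod}
u_k^2(n)=u_k^1(n)u_k^1(n+1),\qquad u_k^3(n)=u_k^1(n)u_k^1(n+1)u_k^1(n+2).
\end{equation}
So the lag 3 condition says that $i(n),i(n+1),i(n+2)$ are distinct. Hence $i(n+1)-i(n)$ is constantly $1$ or constantly $-1$. At lag 2, registers $i(n)$ and $i(n+1)$ then contain $v(n)$ and $v(n+1)$. The lag 2 condition therefore says that $v$ is a directed walk, read forward or backward.

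Conversely, a closed walk of length $T$ gives a solution with $Z_0\equiv1$ and $i(n)=n\bmod3$. All prescribed values $u_k^1,u_k^2$ are powers of $j$ with period $3T$. So this solution has period $P=24T$.

\emph{Approximate solutions.} For any peak limited input, let $e(n)$ be the difference between the two sides of equation $e$, and put
\[
\Pi(n)=\sum_k(1-|Z_k(n)|^2)+\sum_e|e(n)|^2.
\]
Suppose $\Pi(n)\le\eta$ at $2^{\ell+1}$ consecutive times, where $\eta$ is a small absolute constant. Normalize the symbols at these times to modulus one, and consider the equations involving only these symbols. Each holds up to $O(\sqrt\eta)$. By compactness, applied to \eqref{e:E1} and \eqref{e:E3}, every ratio $u_k/u_0$ that occurs is within $1/100$ of $1$ or $j$.

Round these ratios. The equations, and the identities \eqref{e:prod} for the ratios of the clocks and registers, now hold exactly, because their two sides are Gaussian integers at distance less than one. The argument above produces a walk with $2^\ell$ edges, and hence a cycle. So if the graph is acyclic, every stationary input satisfies
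\begin{equation}\label{e:pen}
E\Pi(0)\ge\eta2^{-\ell-1}.
\end{equation}

\emph{The channel for (a).} Write equation $e$ as $\sum_{k\in B_e}f_{e,k}u_k=0$, where $0<|f_{e,k}|\le3$. For each $e$ and each pair $k<k'$ in $B_e$, form the vector with entry $f^*_{e,k'}$ in position $k$, entry $-f^*_{e,k}$ in position $k'$, and zeros elsewhere. List these vectors as $c_1,\dots,c_L$, and let $\nu_s$ be the lag of the equation that gave $c_s$. Lagrange's identity
\[
\sum_{k<k'}|f_{k'}^*u_k-f_k^*u_{k'}|^2=\|f\|^2\|u\|^2-\Big|\sum_kf_ku_k\Big|^2
\]
gives, with $F=2\sum_e|B_e|\,\|f_e\|^2$,
\begin{equation}\label{e:lag}
2\sum_sE\Big|\sum_kc_{s,k}u_k^{\nu_s}(0)\Big|^2\le F-2\sum_eE|e(0)|^2.
\end{equation}
Equality holds for inputs of modulus one.

For each $s$, create a receive antenna with $R_{k,s}(0)=6$ and $R_{k,s}(\nu_s)=c_{s,k}$ for the two $k$ with $c_{s,k}\ne0$. Here and below, negative lags are defined by conjugation and unlisted values are zero. For each transmit antenna, create one more receive antenna that hears only it, with autocorrelation $g(4-|\nu|)_+$, where $g=3L$. All the spectra are nonnegative.

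Put $y_k=1-|Z_k(0)|^2$ and $\Delta=\sum_kEy_k$. At each receive antenna, the lag $0$ term of $J$ is the variance of the received power. At antenna $s$ it is at most $36E(y_k+y_{k'})^2\le72\Delta$. The other lags of these $L$ antennas contribute the left side of \eqref{e:lag}. The antenna that hears only $k$ contributes at most
\[
g^2\big[16Ey_k+2(9+4+1)(1-Ey_k)\big]=g^2(28-12Ey_k).
\]
Since $12g^2\ge72L+1$,
\begin{equation}\label{e:final}
J(Z)\le28g^2N_T+F-E\Pi(0).
\end{equation}
A solution of modulus one attains $28g^2N_T+F$. So $2\Gamma(1)$ equals this integer if the graph has a closed walk of length $T$. If the graph is acyclic, it is smaller by at least $\eta2^{-\ell-1}$. This proves (a).

For the graph $v\to v+1\bmod2^\ell$, the construction has $N_T=O(\ell)$. By \eqref{e:final}, every maximizer has $\Pi=0$ almost surely, so it traverses the whole cycle and has no period below $2^\ell$. This is the statement made in the discussion.

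\emph{The channel for (b).} Write $m=N_T$ and take one receive antenna, with
\[
R_k(0)=5g,\qquad R_k(iP)=(4-i)g\quad(1\le i\le3),\qquad R_k(\nu_s+sP)=c_{s,k}\quad(1\le s\le L).
\]
Now $g\ge6L$ is an integer to be chosen. These lags are distinct. Each spectrum is at least $g-6L\ge0$, since the values $g(4-|i|)_+$ at the lags $iP$ have a nonnegative transform. A $P$-periodic solution of modulus one has $J=28g^2m^2+F$.

For a general stationary input, put $\xi_i=m^2-E|\sum_ku_k^{iP}(0)|^2$. The Cauchy--Schwarz inequality gives $\xi_i\ge m\Delta$. Also, the variance of $\sum_ky_k$ is at most $m\Delta$. So the lags $0,\pm P,\pm2P,\pm3P$ contribute at most
\[
25g^2m\Delta+g^2(28m^2-18\xi_1-8\xi_2-2\xi_3)\le28g^2m^2-3g^2\xi_1.
\]
Next,
\[
E\min_{|\alpha|=1}\|\ul Z(P)-\alpha\ul Z(0)\|^2\le2E\Big(m-\Big|\sum_ku_k^P(0)\Big|\Big)\le2\xi_1.
\]
By stationarity and the triangle inequality, $\ul Z(\nu_s+sP)$ is within $s\sqrt{2\xi_1}$, in $L^2$, of $\ul Z(\nu_s)$ times a random phase. We have $\|c_s\|\le\sqrt{18}$ and $|\sum_kc_{s,k}u_k|\le6$. So replacing the lag $\nu_s$ by $\nu_s+sP$ changes the $s$th expectation in \eqref{e:lag} by at most $72s\sqrt{\xi_1}$. Altogether,
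\begin{align*}
J(Z)&\le28g^2m^2+F-2\sum_eE|e(0)|^2-3g^2\xi_1+144L^2\sqrt{\xi_1}\\
&\le28g^2m^2+F-E\Pi(0)+2592L^4/g^2.
\end{align*}
The second step uses $g^2\xi_1\ge\Delta$ and maximizes $144L^2\sqrt{\xi_1}-2g^2\xi_1$ over $\xi_1$. Choose $g$, with polynomially many digits, so that the last term is at most $\eta2^{-\ell-2}$. By \eqref{e:pen}, the values of $2\Gamma(1)$ in the two cases are separated by at least $\eta2^{-\ell-2}$.\hfill$\square$

\subsection{Proof of Proposition \ref{p:dshard}}

Widely spaced taps can imitate separate antennas.

\begin{lem}\label{l:sim}
Let $z$ be a $P$-periodic input of modulus one for a MISO channel with $m$ independently fading antennas, and let $D\ge2$ be an integer. Give tap $k$ the fading of antenna $k$ and the delay $d_k=PD^k$. Then the delay spread channel has a periodic input $z'$ of modulus one with
\[
Q(z')\ge Q(z)-\frac{2m}D\sum_\nu\Big(\sum_k|R_k(\nu)|\Big)^2.
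\]
\end{lem}

\emph{Proof:} Put $x_k(n)=\lfloor n/d_k\rfloor\bmod D$ and $z'(n)=\prod_kz_k(n)^{-x_k(n)}$. Call $n$ good if no digit $x_k(n)$ is zero. At most a fraction $m/D$ of the times are not good.

For good $n$, subtracting $d_k$ lowers $x_k$ by one, and changes neither the other digits nor $n\bmod P$. So $z'(n-d_k)=z'(n)z_k(n)$ for every $k$. Hence $|\Sigma_{z'}(n,n')|=|\Sigma_z(n,n')|$ whenever $n$ and $n'$ are both good. At each lag $\nu$, the remaining pairs form a fraction at most $2m/D$, and each has $|\Sigma_z|\le\sum_k|R_k(\nu)|$.\hfill$\square$

For (a), apply the lemma to the product channel and the input $\hat z$, with $D$ so large that $Q(z')\ge(3^\delta\kappa)^t$. Switching $z'$ on with probability $a$ gives
\[
2\Gd(\beta)\ge\max_{0\le a\le1/\beta}\{a(3^\delta\kappa)^t-9^ta^2\}.
\]
A chirp is an FSK input for the associated MISO channel, so it obeys \eqref{e:fsk}. This proves (a).

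For (b), apply the lemma to the channel of Proposition \ref{p:hard}(b). Choose $D$, with polynomially many digits, so that the loss in the lemma is at most $\eta2^{-\ell-3}$. The delays then also have polynomially many digits. Inputs of modulus one have $J=Q-(\sum_kR_k(0))^2$ on both channels. So if the graph has a closed walk of length $T$, then
\[
2\Gd(1)\ge28g^2m^2+F-\eta2^{-\ell-3}.
\]
If it is acyclic, the MISO bound gives $2\Gd(1)\le28g^2m^2+F-\eta2^{-\ell-2}$. Polynomially many digits of $\Gd(1)$ distinguish the two cases.\hfill$\square$

\end{document}
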